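# Exact long-range potential and level sequence of a resonant electron-atom-atom system

Claude

*Autonomous unpublished manuscript*

**Abstract.** An electron that scatters resonantly from two identical polarizable atoms binds them through an Efimov attraction. The polarization corrections to this attraction have been known only from a numerical fit. They are derived here, with error bounds, in the Born-Oppenheimer approximation. An explicit secular equation gives the potential, on and off resonance, up to $O(R^{-6}\ln^2R)$. At unitarity the $R^{-3}$, $R^{-4}$ and $R^{-5}\ln R$ coefficients are found in closed form, and for small atomic cores they depend only on the polarization length. This universality is shown to fail at the next term. The resulting quantization rule has no correction linear in the polarization length, and its first nonanalytic corrections are obtained exactly.

## I. Introduction

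Three particles with resonant pair interactions can form an infinite geometric sequence of bound states [1]. The sequence is densest for two heavy particles and a light one, and consecutive members have been observed in Li-Cs mixtures [2]. In this limit the light particle generates the potential $-\Omega^2/2R^2$ between the heavy ones, where $\Omega=e^{-\Omega}=0.567143\ldots$ and the light mass is unity [3,4].

An electron shared by two neutral atoms is the extreme case [5]. Its interaction with each atom has the tail $-\alpha/2r^4$, which defines the polarization length $R_\alpha=\sqrt\alpha/2$. Han and Greene [6] solved this problem numerically. They identified a quasi-Efimov region, $5R_\alpha<R<30R_\alpha$, in which their curves are fitted by

$$
\epsilon(R)\approx-\frac{\Omega^2}{2R^2}-0.25\,\frac{R_\alpha}{R^3}-\frac{R_\alpha^2}{R^4},\tag{1}
$$

and in which the level ratios stay close to the Efimov value.

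Existing analytic results do not determine this potential. For compactly supported wells, Høegh-Krohn and Mebkhout [7] proved that the energy is analytic in $1/R$ and computed its first correction. Effective-range and $p$-wave terms have also been included in short-range two-center equations [8,9]. Combining these with the effective range of the polarization potential [10] suggests the $R^{-3}$ term. From order $R^{-4}$ on, however, every partial wave contributes, and the tail of each atom reaches the other. Moreover, the negative-energy phase shifts needed by such equations do not exist for a power-law tail. Gürleyen, Eiles and Greene [11] recently addressed this difficulty for Rydberg molecules by cutting off the tail and restoring it perturbatively. Ion-atom-atom systems have been studied numerically [12], and Efimov levels have been found analytically for a $1/R^2+1/R^3$ potential [13] and rigorously for a zero-range Born-Oppenheimer model [14].

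This paper derives the potential through order $R^{-5}$, including its dependence on the scattering length. The idea of separating the tail is related to that of Ref. [11]. Here the cutoff grows with $R$ and cancels analytically, and the error is bounded. The result replaces Eq. (1), shows where its universality ends, and yields a quantization rule for the atoms.

Section II specifies the model and establishes three lemmas. Section III treats first the effective potential and then the spectrum. Section IV summarizes the results and their limitations.

## II. Theoretical method

Atomic units are used. Let $r_1,r_2$ be the distances from the electron to two atoms of mass $M$ held a distance $R$ apart. The electron equation is

$$
H\psi=2\epsilon(R)\psi,\qquad H=-\nabla^2+U(r_1)+U(r_2),\qquad U=2V_{eA}.\tag{2}
$$

Only states even under inversion through the midpoint are considered. For zero angular momentum the atoms obey

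$$
-M^{-1}\Phi''+V_{\rm eff}\Phi=E\Phi,\qquad V_{\rm eff}=V_{AA}+\epsilon,\qquad\Phi(0)=0,\tag{3}
$$

where $V_{AA}=O(R^{-6})$.

Put $\beta=\sqrt\alpha=2R_\alpha$. The potential $U$ belongs to a family $U_g$, which for real $g$ is real and has scattering length $a=1/g$. Two assumptions are made.

(i) In a complex disc around $g=0$, $U_g$ is uniformly bounded and analytic in $g$, and $|U_g+\beta^2r^{-4}|\le Cr^{-6}$.

(ii) $U_0$ has no zero-energy bound state with angular momentum $\ell\ge1$.

Deeply bound states are allowed. The soft-core model of Ref. [6],

$$
U=-\beta^2r^{-4}\big[1-e^{-(r/x_c)^8}\big],\tag{4}
$$

satisfies (i) near every resonance, since $U$, and hence $1/a$, varies with $x_c$ at a rate of fixed sign. Condition (ii) excludes an accidental coincidence and holds automatically at the first resonance.

Let $u_0=1+O(r^{-2})$ be the regular zero-energy $s$ wave of $U_0$. The effective range is

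$$
r_e=2\int_0^\infty(1-u_0^2)\,dr.\tag{5}
$$

By (ii), for small $g$ the regular zero-energy solutions with $\ell=1,2$ can be written $u_\ell=r^{\ell+1}+w_\ell$. Iteration of the radial equation gives $|w_\ell|\le Cr^{\ell-1}$, $w_\ell'=O(r^{\ell-2})$, and

$$
u_1=r^2+\frac{\beta^2}{2}-\frac{3v}{r}+O(r^{-2}),\qquad 9v=\int_0^\infty(r^2Uu_1+\beta^2)\,dr.\tag{6}
$$

The second formula follows by integrating $(r^2u_1'-2ru_1)'=r^2Uu_1$. The $p$-wave scattering volume $v$ changes only by $O(g)$ with detuning, and its value at $g=0$ is used below.

The first lemma extracts threshold constants from a radial equation. Give a variable $z$ weight 2 and give $g$ weight 1. Write $\zeta=(z,g)$ and $|\zeta|=\max(|z|^{1/2},|g|)$.

**Lemma 1.** *For $r\ge L\ge e$, let $F(r,\zeta)$ be analytic in $|\zeta|\le\delta/r$ and satisfy $|\partial_rF|\le Cr^{-p-1}\ln^jr$ there, with $p$ a positive integer. Then the Taylor terms of $F$ of weight less than $p$ converge as $r\to\infty$. If $\Pi$ is the sum of their limits, then*

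$$
F=\Pi+O(r^{-p}\ln^{j+1}r)\qquad\text{for }|\zeta|\le\delta/2r.
$$

*Proof.* Let $F_n$ be the part of weight $n$. Cauchy's estimate for $t\mapsto F(r,t^2z,tg)$ gives

$$
|\partial_rF_n|\le C(|\zeta|/\delta)^nr^{n-p-1}\ln^jr,\qquad |F_n(L)|\le C(L|\zeta|/\delta)^n.
$$

Integrate from $r$ to infinity if $n<p$, and from $L$ to $r$ if $n\ge p$. For $|\zeta|\le\delta/2r$, the $n$th contribution to $F-\Pi$ is at most $C2^{-n}r^{-p}\ln^{j+1}r$. Summing proves the lemma. ∎

Now let $u$ be the regular solution of $u''=(U_g+z)u$ with $u'(0)=u_0'(0)$. Following the variable-phase method [15], set $\mathsf c=\cosh\sqrt z\,r$ and $\mathsf s=z^{-1/2}\sinh\sqrt z\,r$, and define $A(r)$ and $\mathcal B(r)$ by

$$
u=A(\mathsf c-\mathcal B\mathsf s),\qquad u'=A(\mathsf c'-\mathcal B\mathsf s').
$$

They satisfy

$$
\mathcal B'=-U(\mathsf c-\mathcal B\mathsf s)^2,\qquad A'/A=-U\mathsf s(\mathsf c-\mathcal B\mathsf s).\tag{7}
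$$

In the next lemma, the finite part $\mathrm{fp}\int_0^r$ means termwise integration of the Laurent series, with $r^{-1}$ integrated to $\ln(r/\beta)$.

**Lemma 2.** *Let $\Pi=g+r_ez/2$. There are constants $q_1,q_2,P$ and $\delta>0$ such that, for large $r$ and $|\zeta|\le\delta/r$,*

$$
\mathcal B=\Pi+O(r^{-3}\ln r),\tag{8}
$$

$$
\mathcal B=\Pi+z(q_1g+q_2g^2)+Pz^2+\beta^2\,\mathrm{fp}\!\int_0^r\frac{(\mathsf c-\Pi\mathsf s)^2}{r'^4}\,dr'+O(r^{-5}\ln^2r),\tag{9}
$$

$$
\int_0^r\Big[\big(\mathsf c-\mathcal B(r)\mathsf s\big)^2-\frac{u^2}{A(r)^2}\Big]dr'=\partial_z\mathcal B=\frac{r_e}2+O(r^{-1}\ln r).\tag{10}
$$

*Proof.* Let $\tilde u=r+O(1/r)$ be a second zero-energy solution for $U_0$. Then

$$
u=u_0+\int_0^r\big[\tilde u(r)u_0(r')-u_0(r)\tilde u(r')\big](z+U_g-U_0)\,u\,dr'.\tag{11}
$$

The kernel is $O(r)$, its $r$ derivative is bounded, and $|U_g-U_0|\le C|g|(1+r)^{-6}$. For small $\delta$, iteration gives

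$$
|u-u_0|+r|u'-u_0'|\le C\delta.\tag{12}
$$

Hence $A=u\mathsf s'-u'\mathsf s=1+O(\delta+r^{-2})$ and $A\mathcal B=u\mathsf c'-u'\mathsf c=O(1/r)$. Thus $\mathcal B$ is analytic in $\zeta$, and $\mathcal B'=O(r^{-4})$.

Lemma 1 with $p=3$, $j=0$ gives Eq. (8) for some polynomial of weight at most 2. At $z=0$, $\mathcal B\to g$ uniformly for small complex $g$, which fixes the terms without $z$.

The first equality in Eq. (10) follows from $(u\,\partial_zu'-u'\partial_zu)'=u^2$, applied both to $u$ and to the free solution matched to it at $r$. Taking $\zeta=0$ and $r\to\infty$ identifies the coefficient of $z$ as $r_e/2$. Cauchy's estimate in $z$, applied to Eq. (8), then gives the second equality.

Finally, subtract the finite-part integral from $\mathcal B$. By (i) and Eqs. (7) and (8), the difference has derivative $O(r^{-6}\ln r)$. Lemma 1 with $p=5$, $j=1$ gives Eq. (9). The terms without $z$, and the term linear in $z$ alone, agree with those of $\Pi$, because the corresponding parts of the integral vanish as $r\to\infty$. The value of $\delta$ is reduced at each use of Lemma 1. ∎

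Equation (9) defines $q_1,q_2,P$ from the one-center problem. It serves as a negative-energy form of the modified effective-range expansion [10]. The last lemma isolates the curve of interest.

**Lemma 3.** *There are $e_0,C>0$ such that, for bounded $R/a$ and large $R$, $H$ has at most one even eigenvalue in $(-e_0,-CR^{-4})$, counted with multiplicity.*

*Proof.* Let $-\nabla^2+U_0$ have $N_0$ negative eigenvalues. Even combinations of their truncated eigenfunctions show that $H$ has at least $N_0$ even eigenvalues below some fixed $-e_0$.

For the opposite bound, impose Neumann conditions on spheres of radius $dR$ around the atoms, with $d$ small and fixed. Retain each potential only inside its own sphere. The discarded terms are $O(R^{-4})$, and the exterior operator is nonnegative. It therefore suffices to show that one ball has at most $N_0+1$ negative eigenvalues.

Large $\ell$ contribute none, because $r^2U$ is bounded. For each remaining $\ell\ge1$, condition (ii) implies that the zero-energy solution has the same number of nodes as at $g=0$. It also implies that this solution, divided by $r$, has positive logarithmic derivative at $dR$. By Sturm's theorem the count is then the same as for $U_0$ in free space. For $\ell=0$, Eq. (12) shows that the number of nodes in the ball is unchanged, so there is at most one extra eigenvalue. ∎

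## III. Results and discussion

### A. The effective potential

With $\gamma$ Euler's constant and $\mathrm E_n$, $\mathrm{Ei}$ the exponential integrals, define

$$
\begin{aligned}
T(x)={}&\tfrac43x^2(x-e^{-x})\big(\ln2x+\gamma-\tfrac{11}6\big)+\frac{e^x\mathrm E_4(2x)}{x}-\frac{e^{-x}}{3x}\\
&+\tfrac14\big[(1+2x)e^{-2x}\mathrm{Ei}(2x)+(1-2x)e^{2x}\mathrm E_1(2x)\big].
\end{aligned}\tag{13}
$$

**Theorem 1.** *Assume (i) and (ii), and let $R/a$ range over a compact subset of $(-1,\infty)$. For large $R$ the eigenvalue in Lemma 3 exists, and uniformly*

$$
\epsilon(R)=-\frac{x^2}{2R^2}+O(R^{-6}\ln^2R).
$$

*Here $x$ is the root, close to the solution of $x-e^{-x}=R/a$, of*

$$
\begin{aligned}
x-e^{-x}={}&\frac Ra+\frac{x^2}{R}\Big(\frac{r_e}2+\frac{q_1}a+\frac{q_2}{a^2}\Big)
+\frac{\beta^2}{R^2}\Big[T(x)-\frac43x^2(x-e^{-x})\ln\frac R\beta\Big]\\
&+\frac{Px^4-\frac12r_e\beta^2-3v(1+x)^2e^{-2x}}{R^3}.
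\end{aligned}\tag{14}
$$

*Proof.* The root exists by the implicit function theorem and stays in a compact subset of $(0,\infty)$. Measure lengths in units of $R$, and put

$$
h=1/R,\qquad b=\beta h,\qquad\Lambda=\ln R,\qquad B=x-e^{-x}.
$$

Keeping the same names for the rescaled functions, we have

$$
|U|\le Ch^2r^{-4},\qquad|U+b^2r^{-4}|\le Ch^4r^{-6},\qquad|w_\ell|\le Ch^2r^{\ell-1}.\tag{15}
$$

We construct a trial function with a small residual and then compute its mean energy.

*Trial function.* Start from $\psi_0=e^{-xr_1}/r_1+e^{-xr_2}/r_2$. Near either atom, $\psi_0=\sum_\ell\chi_\ell(r)P_\ell(\cos\theta)/r$, with $\theta$ measured from the direction of the other atom. Here

$$
\chi_0=\cosh xr-B\,\frac{\sinh xr}{x},\qquad \chi_\ell=\tau_\ell r^{\ell+1}+O(r^{\ell+3})\quad(\ell\ge1),
$$

and $\tau_1=(1+x)e^{-x}$. Each $\chi_\ell$ is annihilated by $L_\ell=-\partial_r^2+\ell(\ell+1)/r^2+x^2$.

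Fix $d\le1/4$ so small that Lemma 2 applies at physical radius $dR$ with $z=x^2h^2$. Normalize its solution $u$ by $A=1$ at that radius, and write $B_d=R\,\mathcal B(dR)$. Equation (14) gives $B=R\Pi+O(h^2\Lambda)$. Equations (7) and (8) then yield

$$
B_d-B=O(h^2\Lambda),\qquad|u-\chi_0|\le\frac{Ch^2\Lambda}{(h+r)^2},\tag{16}
$$

together with $(u-\chi_0)'=O(h^2\Lambda)$ on $[d/2,d]$.

Let $\eta$ be smooth, equal to 1 for $r\le d/2$, and zero near $d$. Define $\psi$ by replacing $\chi_\ell$ in both balls $r_j<d$ by

$$
f_0=\chi_0+\eta(u-\chi_0),\qquad f_\ell=\chi_\ell+\tau_\ell\eta w_\ell\quad(\ell=1,2),\qquad f_\ell=\chi_\ell\quad(\ell\ge3).
$$

This function is even and lies in the domain of $H$. Its norm is bounded above and away from zero.

*Residual.* The function $(L_0+U)f_0$ vanishes for $r<d/2$ and is $O(h^2\Lambda)$ elsewhere. For $\ell=1,2$,

$$
(L_\ell+U)f_\ell=U(\chi_\ell-\tau_\ell\eta r^{\ell+1})+\tau_\ell(x^2\eta w_\ell-2\eta'w_\ell'-\eta''w_\ell)=O(h^2).\tag{17}
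$$

The part of $\psi_0$ with $\ell\ge3$ is $O(r^3)$. Its residual is $O(h^2/r)$, which is square integrable in three dimensions. Outside its own ball, each potential is $O(h^2)$. Therefore

$$
\|(H+x^2)\psi\|=O(h^2\Lambda).\tag{18}
$$

*Mean energy.* By symmetry, $Q=\langle\psi,(H+x^2)\psi\rangle/8\pi$ equals

$$
Q=\sum_\ell\frac1{2\ell+1}\int_0^df_\ell(L_\ell+U)f_\ell\,dr+\frac1{4\pi}\int_{r_1>d}U(r_1)\psi^2\,d^3r.\tag{19}
$$

In the $s$-wave term, replace the left factor $f_0$ by $u$, at a cost $O(h^4\Lambda^2)$. Integration by parts leaves $(\chi_0u'-\chi_0'u)(d)=B-B_d$. Now insert Eq. (9), and replace $R\Pi$ by $B$ inside its integral, again at a cost $O(h^4\Lambda^2)$. The coefficient of $r^3$ in $\chi_0^2$ is $-\frac43Bx^2$, so the $s$-wave term is

$$
\begin{aligned}
&B-\frac Ra-hx^2\Big(\frac{r_e}2+\frac{q_1}a+\frac{q_2}{a^2}\Big)-Ph^3x^4\\
&\qquad-b^2\Big[\mathrm{fp}\!\int_0^d\frac{\chi_0^2}{r^4}\,dr+\frac43Bx^2\ln b\Big]+O(h^4\Lambda^2).
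\end{aligned}\tag{20}
$$

From here on the finite part integrates $r^{-1}$ to $\ln r$.

For $\ell=1,2$, Eq. (17), the bound on $w_\ell$, and integration by parts give

$$
\int_0^df_\ell(L_\ell+U)f_\ell\,dr=\int_0^dU\chi_\ell f_\ell\,dr+O(h^4).
$$

By Eq. (15), this is $-b^2\int_0^d\chi_\ell^2r^{-4}dr+O(h^4)$, with one additional term when $\ell=1$. By Eq. (6), that term is

$$
\tau_1^2\int_0^\infty(r^2Uu_1+b^2)\,dr=9vh^3\tau_1^2+O(h^4).
$$

In the sum over $\ell\ge3$, replacing $U$ by $-b^2r^{-4}$ costs $O(h^4)$. Thus the waves with $\ell\ge1$ contribute

$$
-b^2\sum_{\ell\ge1}\frac1{2\ell+1}\int_0^d\frac{\chi_\ell^2}{r^4}\,dr+3vh^3(1+x)^2e^{-2x}+O(h^4).\tag{21}
$$

In the last integral of Eq. (19), $U$ can likewise be replaced by $-b^2r_1^{-4}$. There $\psi$ differs from $\psi_0$ only in the second ball. The changes in $f_1$ and $f_2$ contribute $O(h^4)$. By Eq. (16), the cross term between $f_0-\chi_0$ and the higher waves contributes $O(h^4\Lambda)$. The spherical average of $r_1^{-4}$ about the second atom is $(1-r^2)^{-2}$, and Eqs. (10) and (16) give

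$$
\int_0^d\frac{f_0^2-\chi_0^2}{(1-r^2)^2}\,dr=-\frac{hr_e}2+O(h^2\Lambda).
$$

The last term of Eq. (19) is therefore

$$
-\frac{b^2}{4\pi}\int_{r_1>d}\frac{\psi_0^2}{r_1^4}\,d^3r+\frac{b^2hr_e}{2}+O(h^4\Lambda).\tag{22}
$$

*The tail integral.* The integrals in Eqs. (20)–(22) add up to the finite part of $(4\pi)^{-1}\int\psi_0^2r_1^{-4}d^3r$ over all space, so $d$ drops out. Expanding the square produces three terms. The first is

$$
I_1=\mathrm{fp}\!\int_0^\infty\frac{e^{-2xr}}{r^4}\,dr=\tfrac43x^3\big(\ln2x+\gamma-\tfrac{11}6\big).
$$

The cross term, averaged over angles about the first atom, is

$$
I_2=\frac1x\,\mathrm{fp}\!\int_0^\infty\frac{e^{-xr}}{r^4}\big(e^{-x|1-r|}-e^{-x(1+r)}\big)dr
=\frac{e^x\mathrm E_4(2x)-\frac13e^{-x}-e^{-x}I_1}{x}.
$$

The third, averaged about the second atom, is

$$
I_3=\mathrm{fp}\!\int_0^\infty\frac{e^{-2xr}}{(1-r^2)^2}\,dr,
$$

with Hadamard's finite part at $r=1$. This agrees with a spherical cutoff $r_1>\varepsilon$, because the shell $|1-r|<\varepsilon$ contributes $e^{-2x}/2\varepsilon+O(\varepsilon)$ and no constant. Partial fractions turn $I_3$ into the second line of Eq. (13). Hence $I_1+I_2+I_3=T(x)$, and Eq. (14) states that

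$$
Q=O(h^4\Lambda^2).\tag{23}
$$

*Conclusion.* We use the Kato-Temple inequality [16]. Suppose that a unit vector has mean energy $\bar E$ and variance $\sigma^2<G^2$, and that $(\bar E-G,\bar E+G)$ contains at most one point of the spectrum. Then it contains exactly one, at a distance at most $\sigma^2/G$ from $\bar E$.

Lemma 3 allows $G=x^2/2$ in the rescaled units. By Eqs. (18) and (23), the eigenvalue is $-x^2+O(h^4\Lambda^2)$. Restoring the units proves the theorem. ∎

As a check, for large $x$ the second line of Eq. (13) behaves as $1/2x$. Together with the term $-r_e\beta^2/2R^3$, it produces the energy shift $-\alpha/2R^4$. This is the correct attraction between a negative ion and a distant atom.

At unitarity, Eq. (14) can be solved by Lagrange inversion. Put $m(x)=x/(1+e^{-x})$ and $\mathsf D=(1+e^{-x})^{-1}d/dx$, and call the right-hand side $S(x)$. Then

$$
\frac{x^2}2=\frac{\Omega^2}2+\sum_{n\ge1}\frac1{n!}\,\mathsf D^{n-1}(mS^n)\Big|_{x=\Omega}.
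$$

Collecting powers of $1/R$ gives the following result.

**Corollary.** *At $a=\infty$,*

$$
\epsilon(R)=-\frac{\Omega^2}{2R^2}-\frac{c_3}{R^3}-\frac{c_4}{R^4}+\frac{c_L\ln(R/\beta)-c_5}{R^5}+O(R^{-6}\ln^2R),\tag{24}
$$

*where*

$$
c_3=\frac{\Omega^3r_e}{2(1+\Omega)},\qquad
c_4=\frac{\Omega^4(5+5\Omega+\Omega^2)}{8(1+\Omega)^3}\,r_e^2+\frac{\Omega\,T(\Omega)}{1+\Omega}\,\beta^2,\qquad
c_L=\frac{2\Omega^5r_e\beta^2}{3(1+\Omega)},\tag{25}
$$

$$
c_5=\frac{\Omega\big(P\Omega^4-\frac12r_e\beta^2\big)}{1+\Omega}-3\Omega^3(1+\Omega)\,v
+\Big[\frac{r_e\beta^2}2\mathsf D(mx^2T)+\frac{r_e^3}{48}\mathsf D^2(mx^6)\Big]_{x=\Omega}.\tag{26}
$$

The series for the exponential integrals give $\mathrm{Ei}(2\Omega)=2.261178$ and $\mathrm E_1(2\Omega)=0.175946$, so $T(\Omega)=0.26205$. Since $c_L\ne0$ whenever $r_e\ne0$, the analyticity in $1/R$ proved in Ref. [7] does not extend to polarizable atoms.

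The atomic core enters $c_3$, $c_4$ and $c_L$ only through $r_e$. For a pure polarization potential, $u_0=(r/\beta)\sin(\beta/r)$, and Eq. (5) gives the known value $r_e=2\pi\beta/3$ [10]. The next statement determines how far the curve is fixed by $R_\alpha$ alone.

**Proposition.** *(a) Along the resonances of Eq. (4) with $x_c\to0$,*

$$
r_e=\frac{2\pi\beta}3+O\Big(\frac{x_c^2}{\beta}\ln^2\frac\beta{x_c}\Big).
$$

*(b) There are sequences of resonant potentials with the same tail and shrinking cores for which $r_e\to2\pi\beta/3$, but for which $c_5$ has different limits.*

*Proof.* Set $\beta=1$.

(a) Let $r_0=x_c\ln(1/x_c)$. For $r\ge r_0$, the departure of $U$ from $-r^{-4}$ is smaller than any power of $x_c$ and decays rapidly. The same is then true of the departure of $u_0$ from $r\sin(1/r)$. It remains to show that $\int_0^{r_0}u_0^2\,dr=O(r_0^2)$.

The function $\omega^2=-U$ has a single maximum, at a radius $r_m\propto x_c$. For $r>r_m$ the quantity $u_0^2+u_0'^2/\omega^2$ is nondecreasing, so it is $O(r_0^2)$ on $[r_m,r_0]$. For $r<r_m$ the quantity $u_0'^2+\omega^2u_0^2$ is nondecreasing, so it is $O(r_0^2x_c^{-4})$. In this inner region $\omega^2\ge r^4/(Cx_c^8)$, and therefore

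$$
u_0^2\le Cr_0^2x_c^{-4}\min(r^2,\;x_c^8r^{-4}).
$$

The integral of this bound is $O(r_0^2)$.

(b) Take $U=-r^{-4}$ for $r>r_0$ and $U=-(Y/r_0)^2$ for $r<r_0$, with $X=1/r_0=(N+\frac14)\pi$ and $N\to\infty$. The resonance condition is $Y\cot Y=1-X$. It has a root between any two consecutive positive multiples of $\pi$. We can thus arrange $Y/X\to\mu$ for any positive $\mu\ne1$.

Outside the core,

$$
u_1=r^2\Big[\cos\frac1r+\frac1r\sin\frac1r-9v\Big(\sin\frac1r-\frac1r\cos\frac1r\Big)\Big].
$$

Inside, $ru_1'/u_1=Y^2/(1-Y\cot Y)-1$ at $r_0$. Matching gives

$$
\frac{Y^2}{X}-3=\frac{X^2(9v-1)}{1+X+9v(X-1)},\qquad\text{so}\qquad 9v\to\frac{1+\mu^2}{1-\mu^2}.
$$

The two $s$-wave solutions in Eq. (11) equal $r\sin(1/r)$ and $r\cos(1/r)$ outside the core, and are $O(r_0)$ inside it. Hence $\mathcal B$ at a fixed large radius converges, uniformly for small $z$, to a limit independent of $\mu$. By Eqs. (7) and (9), so do $r_e$ and $P$. Equation (26) now shows that the limit of $c_5$ depends on $\mu$.

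If (ii) fails for some $\ell$, it can be restored by an arbitrarily small change of the core that preserves the $s$-wave resonance. This is possible because the squares of the two zero-energy solutions are linearly independent there. ∎

With $r_e=4\pi R_\alpha/3$, the universal potential is therefore

$$
\boxed{\;\epsilon(R)=-\frac{\Omega^2}{2R^2}-0.2438\,\frac{R_\alpha}{R^3}-0.8603\,\frac{R_\alpha^2}{R^4}+0.4182\,\frac{R_\alpha^3}{R^5}\ln\frac R{R_\alpha}+O(R^{-5}).\;}\tag{27}
$$

The first correction has the exact coefficient $2\pi\Omega^3/[3(1+\Omega)]$, which accounts for the fitted 0.25 in Eq. (1). The asymptotic value of the second is 0.8603 rather than 1. The logarithmic term is the last one, in order of size, that $R_\alpha$ determines. For a core of finite size, Eqs. (25) and (26) should be used with its actual two-body parameters.

### B. The level spectrum

At unitarity the $R^{-3}$ term amounts to a displacement of the origin. Define

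$$
\xi=R-R_0,\qquad R_0=\frac{\Omega\,r_e}{2(1+\Omega)}.
$$

Equation (24) then gives

$$
V_{\rm eff}=-\frac{\Omega^2}{2\xi^2}-\frac{\tilde c_4}{\xi^4}+\frac{c_L\ln\xi-\tilde c_5}{\xi^5}+O(\xi^{-6}\ln^2\xi),\tag{28}
$$

where $\tilde c_5$ is a constant and

$$
\tilde c_4=\frac{\Omega^4(2+2\Omega+\Omega^2)}{8(1+\Omega)^3}\,r_e^2+\frac{\Omega\,T(\Omega)}{1+\Omega}\,\beta^2>0.
$$

For small cores, $R_0=0.7580R_\alpha$ and $\tilde c_4=0.5831R_\alpha^2$. At short distances, $V_{\rm eff}$ may be any bounded real function.

**Theorem 2.** *Fix $M$ with $s_0^2=M\Omega^2/2-1/4>0$. There are constants $k_*,l_*>0$ such that the consecutive levels $E_n=-k_n^2/M$ of Eq. (3) near threshold satisfy*

$$
\begin{aligned}
s_0\ln\frac{k_n}{k_*}&+\frac{M\tilde c_4}{4s_0(1+s_0^2)}\,k_n^2\ln(k_nl_*)
-\frac{\pi Mc_L\tanh\pi s_0}{6(s_0^2+\frac14)(s_0^2+\frac94)}\,k_n^3\\
&=-n\pi+O(k_n^4|\ln k_n|^3).
\end{aligned}\tag{29}
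$$

*Proof.* Write $s=s_0$ and $z=k^2$. Equation (3) becomes

$$
\Phi''=\big[z-(s^2+\tfrac14)\xi^{-2}+W\big]\Phi,\qquad W=W_*+O(\xi^{-6}\ln^2\xi),
$$

where $W_*=M[-\tilde c_4\xi^{-4}+(c_L\ln\xi-\tilde c_5)\xi^{-5}]$. For $W=0$, the solutions

$$
p_\pm=\Gamma(1\pm is)(k/2)^{\mp is}\sqrt\xi\,I_{\pm is}(k\xi)
$$

are entire in $z$. Put $\phi_\theta=(e^{i\theta}p_+-e^{-i\theta}p_-)/2i$. A phase $\theta(\xi)$ is defined by requiring $(\Phi,\Phi')$ to be proportional to $(\phi_\theta,\phi_\theta')$. It obeys

$$
\theta'=-W\phi_\theta^2/s.\tag{30}
$$

Consider first the regular solution. For $|z|\le(\delta/\xi)^2$ and $|\mathrm{Im}\,\theta|\le1$, the right-hand side of Eq. (30) is $O(\xi^{-3})$. Starting from a large fixed radius and taking $\delta$ small, we see that $\theta$ remains in this strip and is analytic in $z$.

Lemma 1 with $p=2$, $j=0$ gives $\theta=\theta_0+O(\xi^{-2}\ln\xi)$. The function $\theta+s^{-1}\mathrm{fp}\int_0^\xi W_*\phi_{\theta_0}^2$ therefore has derivative $O(\xi^{-5}\ln^2\xi)$. Apply Lemma 1 again, with $p=4$, $j=2$. At $\xi_k=\delta'/k$, with $\delta'$ small and fixed, this yields

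$$
\theta_{\rm in}=\theta_0+\theta_1k^2-\frac1s\,\mathrm{fp}\!\int_0^{\xi_k}W_*\phi_{\theta_0}^2\,d\xi+O(k^4|\ln k|^3).\tag{31}
$$

For $W=0$, the decaying solution has the phase $\theta_k=s\ln(k/2)-\arg\Gamma(1+is)$, and

$$
\phi_{\theta_k}^2=\frac{s\sinh\pi s}{\pi}\,\xi K_{is}^2(k\xi).
$$

The Volterra equation from infinity has the small parameter $k^{-1}\int_{\xi_k}^\infty|W|\,d\xi=O(k^2)$. One iteration gives the phase of the exact decaying solution:

$$
\theta_{\rm out}=\theta_k+\frac1s\int_{\xi_k}^\infty W_*\phi_{\theta_k}^2\,d\xi+O(k^4\ln^2k).\tag{32}
$$

A level occurs when $\theta_{\rm out}=\theta_{\rm in}-n\pi$. The phase mismatch is continuous and diverges as $k\to0$. By Sturm's theorem it crosses multiples of $\pi$ in one direction only, so each large $n$ gives exactly one level.

At a level, $\theta_k=\theta_0-n\pi+O(k^2|\ln k|)$. We may thus replace $\theta_0$ by $\theta_k$ in the integral of Eq. (31), within its error. The condition becomes

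$$
\theta_k+\frac1s\,\mathrm{fp}\!\int_0^\infty W_*\phi_{\theta_k}^2\,d\xi=\theta_0+\theta_1k^2-n\pi+O(k^4|\ln k|^3).\tag{33}
$$

The finite parts follow by analytic continuation of the tabulated integral [17]

$$
\mathcal M(\nu)=\frac1s\int_0^\infty\frac{\phi_{\theta_k}^2}{\xi^\nu}\,d\xi
=k^{\nu-2}\,\frac{\sinh\pi s}{4\sqrt\pi}\,\frac{\Gamma(t)\Gamma(t+is)\Gamma(t-is)}{\Gamma(t+\frac12)},\qquad t=1-\frac\nu2.
$$

Near $\nu=4$, $\mathcal M\simeq k^{\nu-2}/[4s(1+s^2)(4-\nu)]$. Subtracting the pole leaves

$$
-\frac{k^2(\ln k+\text{const})}{4s(1+s^2)}.
$$

At $\nu=5$, $\mathcal M$ vanishes, so $\tilde c_5$ does not contribute. The term $\xi^{-5}\ln\xi$ gives

$$
-\mathcal M'(5)=-\frac{\pi\tanh\pi s}{6(s^2+\frac14)(s^2+\frac94)}\,k^3.
$$

Substitute these values into Eq. (33). Absorbing the constants into $k_*$ and the terms proportional to $k^2$ into $l_*$ gives Eq. (29). ∎

The short-range potential affects Eq. (29) only through $k_*$ and $l_*$. The $k^3$ term is specific to the polarization tail, since it comes entirely from the logarithm in Eq. (24). There is no term linear in $k$. The analogous cancellation for three bosons with short-range forces was found by Platter, Ji and Phillips [18].

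Subtracting two consecutive conditions, with $\lambda=e^{\pi/s_0}$, gives

$$
\frac{E_n}{E_{n+1}}=\lambda^2\Big[1+\frac{M\tilde c_4(1-\lambda^{-2})}{2s_0^2(1+s_0^2)}\,k_n^2\ln\frac1{k_n\beta}+O(k_n^2)\Big].\tag{34}
$$

The ratio therefore approaches the Efimov value from above, and its leading deviation contains no three-body parameter.

It is useful to express this deviation through the turning point $\xi_n=s_0/k_n$. For small cores and large $s_0$, the leading relative correction to $\ln(E_n/E_{n+1})$ is

$$
1.81\,(R_\alpha/\xi_n)^2\ln(\xi_n/R_\alpha).
$$

The potential itself has the much larger relative correction $1.52R_\alpha/R$. This suggests why Ref. [6] found nearly geometric e-Rb-Rb levels, with $s_0\approx160$, where the potential is visibly different from the Efimov form. The comparison is qualitative, because the remainder in Theorem 2 has not been shown to be uniform in $M$.

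## IV. Conclusion

The long-range Born-Oppenheimer potential of a resonant electron-atom-atom system is given by the secular equation (14), with an error $O(R^{-6}\ln^2R)$, on and off resonance. At unitarity it provides closed forms for the two coefficients previously obtained by fitting, and it determines the logarithmic and pure $R^{-5}$ terms that follow them. For small cores, the polarization length fixes the potential through the logarithmic term. The next term depends on the $p$-wave scattering volume, however small the core. The levels obey Eq. (29), in which the largest correction to the potential has no effect at first order.

These statements are asymptotic and concern the one-electron Born-Oppenheimer model. Nonadiabatic corrections, decay into deeper electronic states, and the transition region $R\lesssim5R_\alpha$ are not treated.
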